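\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Yb}{\overline{Y}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\vpi}{\varpi}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\qwt}{qwt}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\QLS}{QLS}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
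\newtheorem{dfn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[lem]{Example}

\title[The range of the quantum $K$-theoretic divisor axiom]
{The range of the quantum $K$-theoretic divisor axiom for flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a cancellation-free formula for the correction term in the divisor axiom for 3-point, genus 0, equivariant $K$-theoretic Gromov-Witten invariants of $G/P$, for every Schubert divisor and every $P$. We also attach to each degree a reduced degree, and test it by one inequality. If the inequality holds, the relevant Gromov-Witten varieties are rationally connected and the correction vanishes. If it does not, the axiom fails on $G/B$ in the reduced degree. This answers a question of Lenart, Naito, Sagaki and Xu. For maximal $P$, the axiom fails exactly in the degrees $d$ with $2\le d\le\pair{\vpi_i}{\theta^\vee}$.
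\end{abstract}

\maketitle

\section{Introduction.}

Fix a simply-connected simple complex algebraic group $G$, a maximal torus and a Borel subgroup $T\subset B$, and a parabolic subgroup $P\supset B$; set $Y=G/P$. Let $Y^{s_i}$ be a Schubert divisor, with class $\CO^{s_i}\in K_T(Y)$, and let $d$ be an effective degree that meets it $d_i>0$ times. Buch and Mihalcea conjectured that in type $A$ this divisor can be erased from any 3-point $K$-theoretic Gromov-Witten (KGW) invariant:
\begin{equation}\label{eq:axiom}
\langle \CO^{s_i},a,b\rangle_d=\langle a,b\rangle_d\qquad\text{for all } a,b\in K_T(Y).
\end{equation}
When \eqref{eq:axiom} is true, we say that the \emph{divisor axiom holds for $(Y,d)$}. Throughout, we set
\[
m:=\pair{\vpi_i}{\theta^\vee},
\]
where $\vpi_i$ is the fundamental weight of the divisor and $\theta$ is the highest root.

Lenart, Naito, Sagaki and Xu \cite{LNSX} proved \eqref{eq:axiom} whenever $m=1$. For $m\ge2$ they expressed the difference of the two sides as a signed sum over quantum Lakshmibai-Seshadri (QLS) paths. This sum is nonzero in an example of type $G_2$ due to Li and Mihalcea \cite{LM}. Kato and Sagaki \cite{KS} and Takahashi \cite{Tak} then removed its cancellations when $Y=G/B$ and $\pair{\vpi_i}{\beta^\vee}\le2$ for all roots $\beta$. In another direction, Naito and Sagaki \cite{NS} treated line bundles whose weights are conjugate to a minuscule weight.

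There is also a geometric form of the axiom. Label the three marked points $0,1,\infty$. For a $B$-stable Schubert variety $Y_u$, let $\Mb_d(Y_u,Y^{s_i})=\ev_0^{-1}(Y_u)\cap\ev_1^{-1}(Y^{s_i})\subset\Mb_{0,3}(Y,d)$. Consider the following statement.
\begin{equation}\label{eq:dagger}\tag{$\dagger$}
\parbox{0.82\textwidth}{For every $u$, the map $\ev_\infty$ from $\Mb_d(Y_u,Y^{s_i})$ onto its image has rationally connected general fibers.}
\end{equation}
It implies \eqref{eq:axiom}. It was known for cominuscule varieties \cite{BCMP2}, incidence varieties \cite{Xu} and symplectic Grassmannians of lines \cite{BPX}. In \cite[Question~1.2]{LNSX} it is asked whether \eqref{eq:dagger} holds whenever $m=1$ or $d_i=0$.

In this paper we prove three results, stated precisely in Section~\ref{sec:main}.
\begin{enumerate}
\item For all $G$, $P$ and $i$, the correction term is, up to one overall sign, a sum of characters indexed by an explicit set of QLS paths (Theorem~\ref{thm:free}). This gives an exact criterion for \eqref{eq:axiom} in every case.
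\item Each $d$ has a \emph{reduced degree} $\xi(d)$, and finitely many reduced degrees are \emph{critical}. If $\xi(d)$ is not critical, then \eqref{eq:dagger} and \eqref{eq:axiom} hold. If it is critical, both fail for $(G/B,\xi(d))$ (Theorem~\ref{thm:range}). There are no critical degrees when $m=1$, and the question above has an affirmative answer.
\item If $P$ is maximal, then \eqref{eq:dagger} and \eqref{eq:axiom} are equivalent, and they fail exactly for $2\le d\le m$ (Theorem~\ref{thm:grass}).
\end{enumerate}
One case is left without a closed form. Suppose that $\xi(d)$ is critical and is not a coroot, that $P$ is not maximal, and that $(Y,d)\ne(G/B,\xi(d))$. Then we decide \eqref{eq:axiom} only through the finite count in (1), and we do not know whether \eqref{eq:axiom} implies \eqref{eq:dagger}.

The proof of (1) starts from the formula of \cite{LNSX}. It relies on Takahashi's theorem about Demazure products in Coxeter groups, which he applied to an affine Weyl group in the case mentioned above. The new step is Lemma~\ref{lem:hecke}, which allows QLS paths of any length. Rational connectedness is proved by moving a curve inside a ruled surface, and is independent of \cite{LNSX}. Failure is proved by computing a canonical class. That computation is close to the one of Braverman and Finkelberg \cite{BF} for zastava spaces, and Lemma~\ref{lem:compare} is a form of Kato's comparison \cite{Kat} between KGW invariants and quasi-map spaces. We prove both directly.

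Section~\ref{sec:prelim} collects notation and known results, and introduces reduced degrees. The theorems are stated in Section~\ref{sec:main}. Section~\ref{sec:comb} contains the combinatorial proof and Section~\ref{sec:geom} the geometric ones.

\section{Preliminaries.}\label{sec:prelim}

\subsection{Notation for root systems.}
Let $\Delta\supset\Delta^+$ be the roots and positive roots, and let $\alpha_j$, $j\in I$, be the simple roots in Bourbaki's numbering. We write $W$ for the Weyl group, $\rho$ for half the sum of $\Delta^+$, and $\vpi_j$, $\vpi_j^\vee$ for the fundamental weights and coweights. Elements of the coroot lattice $Q^\vee$ are written $\zeta=\sum\zeta_j\alpha_j^\vee$ and compared coordinatewise; $Q^{\vee,+}$ consists of the $\zeta\ge0$.

In simply-laced types all roots count as long. The invariant form is normalized by $(\gamma^\vee,\gamma^\vee)=2$ for long $\gamma$. If $\gamma$ is long and $\beta\ne\pm\gamma$ is a root, then $\pair{\beta}{\gamma^\vee}\in\{0,\pm1\}$, and the value is $1$ exactly when $\gamma-\beta$ is a root.

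Let $K\subset I$ index the simple roots outside the Levi subgroup of $P$. Degrees on $Y$ are combinations of the $\alpha_j^\vee$ with $j\in K$, and $[\zeta]$ denotes the part of $\zeta$ supported on $K$. We fix $i\in K$ and set $J=I\setminus\{i\}$.

Put $X=G/B$, and let $\Yb$ be the quotient of $G$ by the maximal parabolic subgroup with Weyl group $W_J$. Let $D\subset\Yb$ be the $B^-$-stable Schubert divisor and $L=\CO(D)$. Let $X\to X(j)$ be the $\BP^1$-bundle attached to $\alpha_j$. The line bundle $L_\lambda$ on $X$ has degree $\pair{\lambda}{\zeta}$ on curves of class $\zeta$. The \emph{correction term} is
\[
\sC_d(a,b):=\langle a,b\rangle_d-\langle\CO^{s_i},a,b\rangle_d
=\chi^T\bigl(\Mb_{0,3}(Y,d),\ \ev_0^*a\cdot\ev_1^*\CO(-Y^{s_i})\cdot\ev_\infty^*b\bigr).
\]

\subsection{The quantum Bruhat graph and QLS paths.}\label{subsec:qbg}
The quantum Bruhat graph has vertex set $W$. For $\beta\in\Delta^+$ there is an edge $y\to ys_\beta$ of weight $0$ if $\ell(ys_\beta)=\ell(y)+1$, and of weight $\beta^\vee$ if $\ell(ys_\beta)=\ell(y)+1-2\pair{\rho}{\beta^\vee}$. We use the following facts.
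\begin{itemize}
\item All shortest paths from $y$ to $y'$ have the same weight $\qwt(y\Rightarrow y')$, and every path from $y$ to $y'$ has at least this weight \cite[Proposition~8.1]{LNSSS}.
\item A shortest path between two elements of a coset of $W_J$ stays in that coset \cite[Lemma~2.9]{KS}. Hence $\qwt(y\Rightarrow y')_i$ depends only on $yW_J$ and $y'W_J$.
\item Given $v\in W$, each coset of $W_J$ has a unique element $\hat y$ such that every element of the coset is joined to $v$ by a shortest path through $\hat y$ \cite[Proposition~2.25]{NOS}. We call $\hat y$ the \emph{exit} of the coset towards $v$.
\end{itemize}

An element $\eta=(v_1,\dots,v_s;a_0,\dots,a_s)$ of the finite set $\QLS(\vpi_i)$ consists of minimal representatives $v_k$ of cosets of $W_J$ and rational numbers $0=a_0<\dots<a_s=1$. They satisfy a chain condition \cite[Section~2.3]{LNSX} which our proofs do not use. Its weight is $\wt(\eta)=\sum_k(a_k-a_{k-1})v_k\vpi_i$. For $v\in v_1W_J$, put $\hat v_1=v$, let $\hat v_{k+1}$ be the exit of $v_{k+1}W_J$ towards $\hat v_k$, and set
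\[
\kappa(\eta,v)=\hat v_s,\qquad \zeta(\eta,v)=\sum_{k=1}^{s-1}\qwt(\hat v_{k+1}\Rightarrow\hat v_k).
\]
Let $w$ be minimal and $x$ maximal in their cosets of $W_{I\setminus K}$. Let $\CO^w$ and $\CO_x$ be the classes of the $B^-$-stable and $B$-stable Schubert varieties $Y^w$ and $Y_x$. Define $\bR(\eta)=\bR_{w,x,d}(\eta)$ to be the set of $v\in v_1W_J\cap xW_J$ such that
\[
\kappa(\eta,v)=w,\qquad \zeta(\eta,v)_i=d_i,\qquad [\zeta(\eta,v)+\qwt(v\Rightarrow x)]\le d.
\]
By \cite[Theorem~3.2 and Proposition~3.4]{LNSX},
\begin{equation}\label{eq:LNSX}
\sC_d(\CO^w,\CO_x)=\sum_{\eta\in\QLS(\vpi_i)}\ \sum_{v\in\bR(\eta)}(-1)^{\ell(v)-\ell(w)}\be^{-\vpi_i+\wt(\eta)}.
\end{equation}

\subsection{Rational curves on $G/P$.}\label{subsec:curves}
An \emph{RC fibration} is a dominant rational map of irreducible varieties whose general fibers are irreducible and birational to rationally connected projective varieties. Such maps are stable under dominant base change, and:
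\begin{itemize}
\item[(R1)] a composite of RC fibrations is an RC fibration \cite{GHS};
\item[(R2)] if $V\to V'$ is dominant and $V\to V'\to S$ is an RC fibration, then so is $V'\to S$.
\end{itemize}

The space $M_d(Y)$ of morphisms $f:\BP^1\to Y$ of degree $d$ is smooth and irreducible. It is dense in $\Mb_{0,3}(Y,d)$, which has rational singularities \cite{FP,KP}. We write $\bar f$ for the projection of $f$ to $\Yb$, and $Z_d(Y)\subset Y\times Y$ for the closure of the set of pairs $(f(0),f(\infty))$. We need four known results.
\begin{itemize}
\item[(F1)] The variety $\ev_0^{-1}(Y_u)$ is irreducible, and its image $\Gamma_d(Y_u)$ under $\ev_\infty$ is a Schubert variety. Over the open $B$-orbit of $\Gamma_d(Y_u)$, the map is locally trivial with irreducible unirational fibers \cite[Section~3]{BCMP1}. In particular $Z_d(Y)$ has a dense $G$-orbit, and $M_d(Y)\to Z_d(Y)$ is an RC fibration.
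\item[(F2)] Under a morphism from a variety with rational singularities to a flag manifold, the preimage of a general translate of a Schubert variety has rational singularities \cite[Theorem~2.5]{BCMP1}.
\item[(F3)] If a morphism $\phi:V\to S$ of projective varieties with rational singularities is an RC fibration, then $R\phi_*\CO_V=\CO_S$ \cite{Kol}.
\item[(F4)] There is a unique $\hat d\in Q^\vee$, the \emph{Peterson lift}, with $[\hat d]=d$ and $\pair{\alpha}{\hat d}\in\{0,-1\}$ for all positive roots $\alpha$ of the Levi subgroup of $P$. It is effective, and $M_{\hat d}(X)\to M_d(Y)$ is birationally a bundle of flag manifolds \cite[Lemma~1 and Theorem~3]{Woo}. So this map is an RC fibration.
\end{itemize}

Let $F$ be the fiber of $\Mb_{0,3}(Y,d)$ over a point of the dense orbit of $Z_d(Y)$. If $\Gamma_d(Y_e)=Y_z$, we can take $F=\ev_0^{-1}(Y_e)\cap\ev_\infty^{-1}(Y^z)$. Thus $F$ is irreducible with rational singularities, and non-equivariantly
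\begin{equation}\label{eq:fiber}
\sC_d(\CO_e,\CO^z)=\chi(F,\ev_1^*L^{-1}).
\end{equation}

\subsection{Reduced and critical degrees.}
Call $\xi\in Q^{\vee,+}$ \emph{reduced} if $\xi_i>0$ and $\pair{\alpha_j}{\xi}\le0$ for all $j\in J$. Then $\pair{\alpha_i}{\xi}\ge1$, because $(\xi,\xi)>0$.

\begin{lem}\label{lem:reduce}
Let $d_i>0$. Among the reduced $\xi$ with $\xi_i=d_i$ and $[\xi]\le d$ there is a largest one, $\xi(d)$. It is reached from $\hat d$ by repeatedly replacing $\zeta$ with $\zeta-\alpha_j^\vee$, where $j\in J$ and $\pair{\alpha_j}{\zeta}\ge1$.
\end{lem}

\begin{proof}
Let $\xi$ be such an element; $d_i\alpha_i^\vee$ is one. The coordinatewise maximum of $\xi$ and $\hat d$ is a lift of $d$ that is antidominant for the Levi subgroup of $P$. For that subgroup $-\hat d$ is minuscule or zero on each simple factor, hence minimal among dominant coweights. So $\xi\le\hat d$.

Suppose that $\zeta\ge\xi$ and $\pair{\alpha_j}{\zeta}\ge1$ with $j\in J$. Then $\zeta_j>\xi_j$, since otherwise $\pair{\alpha_j}{\zeta}\le\pair{\alpha_j}{\xi}\le0$. Hence the procedure stays above every $\xi$, and it stops at a reduced element.
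\end{proof}

\begin{dfn}
Let $\gamma_1$ be the lowest long positive root whose support contains $i$; thus $\gamma_1=\alpha_i$ if $\alpha_i$ is long. A reduced degree $\xi$ is \emph{critical} if $\pair{\gamma_1}{\xi}\le1$.
\end{dfn}

\begin{lem}\label{lem:critical}
If $\alpha_i$ is long, the critical degrees are the nonzero $\xi\in Q^{\vee,+}$ such that $\vpi_i^\vee-\xi$ is dominant. If $\alpha_i$ is short, the only critical degree is $\alpha_1^\vee+2\alpha_2^\vee+2\alpha_3^\vee+\alpha_4^\vee$, for $i=3$ in type $F_4$; it is the coroot of a long root. If $\xi$ is critical, then $m\ge2$ and $2\le\xi_i\le\pair{\vpi_i}{\vpi_i^\vee}$.
\end{lem}

\begin{proof}
Let $\alpha_i$ be long. The first assertion restates the definition, and it gives $\xi_i\le\pair{\vpi_i}{\vpi_i^\vee}$. If $m=1$, then $\vpi_i^\vee$ is minuscule, so no dominant coweight lies below it. If $\xi_i=1$, then Lemma~\ref{lem:reduce} for $\Yb$ gives $\xi=\alpha_i^\vee$, which is not critical.

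Let $\alpha_i$ be short and $\xi$ reduced.
\begin{itemize}
\item In types $B_n$ and $C_n$, write $\xi=\sum a_j\eps_j$. Then $0\le a_1\le\dots\le a_i$, and these numbers add up to $2\xi_n$ and $\xi_i$, respectively. So $\pair{\gamma_1}{\xi}$, which is $a_{n-1}+a_n$ or $2a_i$, is at least $2$.
\item In type $G_2$, we have $\pair{\gamma_1}{\xi}=3\xi_1-\xi_2$ and $2\xi_2\le3\xi_1$, so the value exceeds $1$.
\item In type $F_4$ with $i=4$, we have $\pair{\gamma_1}{\xi}=2\xi_4-\xi_1$. Also $\xi_1\le\xi_4$, with equality only for multiples of $(2,4,3,2)$. So the value is at least $2$.
\item In type $F_4$ with $i=3$, we have $\pair{\gamma_1}{\xi}=2\xi_3-\xi_1-2\xi_4$, $3\xi_1\le2\xi_3$ and $2\xi_4\le\xi_3$. The value is at most $1$ only for $(\xi_1,\xi_3,\xi_4)=(1,2,1)$, and then $\xi_2=2$. Here $m=2$. \qedhere
\end{itemize}
\end{proof}

\section{Main Results.}\label{sec:main}

\subsection{Statements of the main results.}

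\begin{thm}\label{thm:free}
Let $G$, $P$, $i$ and $d$ be arbitrary, and let $w,x$ be as in Section~\ref{subsec:qbg}. There is $v_0\in xW_J$ such that, for every $\eta\in\QLS(\vpi_i)$, either $\bR(\eta)=\{v_0\}$, or $\#\bR(\eta)$ is even and $\sum_{v\in\bR(\eta)}(-1)^{\ell(v)}=0$. Consequently
\[
\langle\CO^{s_i},\CO^w,\CO_x\rangle_d=\langle\CO^w,\CO_x\rangle_d-(-1)^{\ell(v_0)-\ell(w)}\sum_{\#\bR(\eta)=1}\be^{-\vpi_i+\wt(\eta)}.
\]
\end{thm}

So the correction term vanishes if and only if no $\bR(\eta)$ is a singleton. In particular, the equivariant and non-equivariant divisor axioms are equivalent.

\begin{thm}\label{thm:range}
Let $d_i>0$ and $\xi=\xi(d)$.
\begin{enumerate}
\item If $\xi$ is not critical, then \eqref{eq:dagger} and the divisor axiom hold for $(Y,d)$.
\item If $\xi$ is critical, then both fail for $(G/B,\xi)$.
\item If $\xi$ is critical and is the coroot of a long root, then both fail for $(Y,d)$.
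\end{enumerate}
\end{thm}

\begin{cor}\label{cor:question}
Statement \eqref{eq:dagger} holds if $m=1$, if $d_i\le1$, or if $d_i>\pair{\vpi_i}{\vpi_i^\vee}$.
\end{cor}

The last bound is sharp whenever $\alpha_i$ is long and $\vpi_i^\vee\in Q^\vee$, since $\vpi_i^\vee$ is then critical.

\begin{thm}\label{thm:grass}
For $Y=\Yb$ and an integer $d\ge1$, the following are equivalent: {\rm(a)} the divisor axiom holds; {\rm(b)} \eqref{eq:dagger} holds; {\rm(c)} $d=1$ or $d>m$.
\end{thm}

\subsection{Examples.}

\begin{ex}\label{ex:BD}
In types $B_n$ and $D_n$ with $m=2$, write $\xi=\sum a_j\eps_j$. If $\xi$ is reduced, then $0\le a_1\le\dots\le a_i$, $a_i\ge1$, $|a_j|\le-a_{i+1}$ for $j>i$, and $\sum a_j$ is even. So the critical degrees are
\[
\eps_{i-2k+1}+\dots+\eps_i,\qquad 1\le k\le i/2.
\]
On $G/B$ the axiom therefore fails in some degree with $d_i=n'$ exactly when $n'$ is even and $2\le n'\le i$. On the orthogonal Grassmannian $\Yb$ it fails only in degree $2$.
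\end{ex}

\begin{ex}
In type $E_8$ with $i=4$, the largest reduced $\xi$ with $\xi_4=n$ satisfies $\pair{\alpha_4}{\xi}=\lceil n/2\rceil+\lceil n/3\rceil+\lceil n/5\rceil-n$. So on $G/B$ the axiom fails in some degree with $d_4=n$ exactly when
\[
n\in\{2,3,4,5,6,8,9,10,12,14,15,18,20,24,30\}.
\]
On $\Yb$ it fails exactly for $2\le n\le6$.
\end{ex}

\section{Proof of Theorem~\ref{thm:free}.}\label{sec:comb}

The sets $\bR(\eta)$ for $(Y,d)$ equal those for $(X,\tilde d)$, where $\tilde d$ lifts $d$ and has large coordinates outside $K$. So we assume $Y=X$.

\subsection{The semi-infinite Bruhat order.}
Let $W_{\rm af}=W\ltimes Q^\vee$, with simple roots $\alpha_k$ and simple reflections $s_k$ for $k\in I\sqcup\{0\}$. Define
\[
vt_\zeta\preceq v't_{\zeta'}\iff\zeta+\qwt(v\Rightarrow v')\le\zeta'.
\]
This is the semi-infinite Bruhat order; see \cite{Lus} and \cite[Appendix~A]{INS}. That is, $y\preceq y'$ if and only if $yt_\Lambda\le y't_\Lambda$ in the Bruhat order for all sufficiently regular dominant $\Lambda\in Q^\vee$. Moreover, $s_ky\succ y$ if and only if the finite part of $y^{-1}\alpha_k$ is positive.

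For a simple reflection $s$, let $s*y$ be the larger and $s\triangleright y$ the smaller of $y$ and $sy$. By comparison with the Bruhat order, $*$ extends to an action of the Demazure monoid, and the lifting property gives
\begin{equation}\label{eq:lift}
s\triangleright y\preceq y'\iff y\preceq s*y'.
\end{equation}
All this also applies to $H=W_J\ltimes Q_J^\vee$, the affine Weyl group of the roots supported on $J$. By Section~\ref{subsec:qbg}, its semi-infinite order is the restriction of $\preceq$.

A coset $\mu=vt_\zeta H$ is determined by its \emph{class} $vW_J$ and its \emph{level} $\zeta_i$. It has a unique element $\dot\mu$ that sends the positive roots of $H$ to positive roots \cite[Section~10]{LS}. For each $k$ there are two possibilities.
\begin{itemize}
\item $\dot\mu^{-1}\alpha_k$ is not a root of $H$. Then $s_k\dot\mu$ is the distinguished element of $s_k\mu$, and $s_k$ either \emph{raises} all elements of $\mu$ or \emph{lowers} all of them.
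\item $\dot\mu^{-1}\alpha_k$ is a root of $H$. It is then a simple root of $H$, because $\alpha_k$ is not a sum of several positive roots. If $s$ is the corresponding reflection, then $s_k*(\dot\mu y)=\dot\mu(s*y)$ for $y\in H$, and likewise for $\triangleright$. We say that $s_k$ \emph{fixes} $\mu$.
\end{itemize}
Define the cosets $s_k*\mu$ and $s_k\triangleright\mu$ accordingly.

\subsection{The order between two cosets.}
For cosets $\mu,\nu$ and for $u\in H$, put
\[
\CR_{\mu\nu}=\{(y,y')\in H^2\mid\dot\mu y\preceq\dot\nu y'\},\qquad
\CR_u=\{(y,y')\in H^2\mid y\preceq u*y'\}.
\]
If $\mu,\nu$ have classes $vW_J,v'W_J$, then $\CR_{\mu\nu}\ne\emptyset$ exactly when the level of $\nu$ exceeds that of $\mu$ by at least $\qwt(v\Rightarrow v')_i$. Call $(\mu,\nu)$ \emph{tight} if equality holds. Equivalently, $\CR_{\mu\nu}$ is nonempty, but becomes empty when the level of $\nu$ is lowered by one.

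\begin{lem}\label{lem:hecke}
If $(\mu,\nu)$ is tight, then $\CR_{\mu\nu}=\CR_u$ for some $u\in H$.
\end{lem}

\begin{proof}
We use two moves, both consequences of \eqref{eq:lift}.

(A) If $s_k$ raises $\mu$, then $\dot\mu y\preceq\dot\nu y'$ is equivalent to $s_k\dot\mu y\preceq s_k*(\dot\nu y')$. Pass to the pair $(s_k\mu,s_k*\nu)$.

(B) If $s_k$ lowers $\nu$, then $\dot\mu y\preceq\dot\nu y'$ is equivalent to $s_k\triangleright(\dot\mu y)\preceq s_k\dot\nu y'$. Pass to the pair $(s_k\triangleright\mu,s_k\nu)$.

Both moves preserve emptiness of the relation and commute with lowering the level of $\nu$. So they preserve tightness. Suppose that the new pair has relation $\CR_u$. Then $\CR_{\mu\nu}$ is $\CR_{u*s}$ in case (A) when $s_k$ fixes $\nu$, is $\CR_{s*u}$ in case (B) when $s_k$ fixes $\mu$, and is $\CR_u$ otherwise. It therefore suffices to treat a pair obtained by moves.

Any coset can be brought to the class $W_J$ by a sequence of raising reflections \cite[Lemma~6.12]{LNSSS}. So by (A) we may assume that $\mu$ has class $W_J$. Then no $s_k$ with $k\in I$ lowers $\mu$. Using (B) with $k\in I$, we bring $\nu$ to the class $W_J$ without changing $\mu$. Tightness now forces $\nu=\mu$.

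Finally, the moves show that $\CR_{\mu\mu}=\CR_{s_k\mu,s_k\mu}$ for all $k$. As $W_{\rm af}$ acts transitively on the cosets, $\CR_{\mu\mu}=\CR_{HH}=\CR_e$.
\end{proof}

\subsection{Removing the cancellations.}
We use the following result.

\begin{thm}[{\cite[Theorem~2.5]{Tak}}]\label{thm:tak}
Let $a,b,u$ be elements of a Coxeter group, and let $u_0$ be the least element of $\{ac\mid c\le b^{-1}\}$ in the Bruhat order. Let $E=\{h\le b\mid u*h=a\}$. If $u=u_0$, then $E=\{u_0^{-1}a\}$. Otherwise $\#E$ is even and $\sum_{h\in E}(-1)^{\ell(h)}=0$.
\end{thm}

Let $\eta=(v_1,\dots,v_s;a_0,\dots,a_s)$ be such that $\bR(\eta)\neq\emptyset$. Put $\mu_s=wH$, and define $\mu_{s-1},\dots,\mu_1$ by requiring that $\mu_k$ has class $v_kW_J$ and that $(\mu_{k+1},\mu_k)$ is tight. The level of $\mu_1$ is $\zeta(\eta,v)_i$ for any $v\in v_1W_J$. Hence $\mu_1=xt_dH$.

Let $vt_\zeta\in\mu_k$, and let $\hat y$ be the exit of $v_{k+1}W_J$ towards $v$. For $y\in v_{k+1}W_J$ we have $\qwt(y\Rightarrow v)=\qwt(y\Rightarrow\hat y)+\qwt(\hat y\Rightarrow v)$. So the greatest element of $\mu_{k+1}$ below $vt_\zeta$ is $\hat y\,t_{\zeta-\qwt(\hat y\Rightarrow v)}$. Starting from $vt_\zeta\in\mu_1$ and repeating this step, we arrive at $\kappa(\eta,v)\,t_{\zeta-\zeta(\eta,v)}$.

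By Lemma~\ref{lem:hecke}, each step has the form $\dot\mu_kh\mapsto\dot\mu_{k+1}(u_k*h)$. Their composite is $\dot\mu_1h\mapsto\dot\mu_s(u_\eta*h)$, where $u_\eta=u_{s-1}*\dots*u_1$. Write $w=\dot\mu_sa$ and $xt_d=\dot\mu_1b$; the elements $a,b\in H$ do not depend on $\eta$. Then the rule $vt_{\zeta(\eta,v)}=\dot\mu_1h$ defines a bijection
\[
\bR(\eta)\ \longrightarrow\ \{h\in H\mid h\preceq b,\ u_\eta*h=a\}.
\]
Under it, $(-1)^{\ell(v)}$ is a constant multiple of $(-1)^{\ell(h)}$.

Every solution of $u_\eta*h=a$ has the form $c^{-1}a$ with $c\le u_\eta$, for either order. So only finitely many elements are involved, and we can choose one regular dominant $\Lambda\in Q_J^\vee$ that serves for all $\eta$. Right multiplication by $t_\Lambda$ then identifies the set above with the set $E$ of Theorem~\ref{thm:tak} for $(at_\Lambda,bt_\Lambda,u_\eta)$. The element $u_0$ is independent of $\eta$. Let $v_0$ be the finite part of $\dot\mu_1u_0^{-1}a$. Theorem~\ref{thm:free} follows from Theorem~\ref{thm:tak} and \eqref{eq:LNSX}. \qed

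\section{Proofs of Theorems~\ref{thm:range} and \ref{thm:grass}.}\label{sec:geom}

\subsection{Proof strategy.}
Let $\CD=\{(y,g)\in\Yb\times G\mid y\in gD\}$. It is locally trivial over $\Yb$ with irreducible fibers. So if $V$ is irreducible and maps to $\Yb$, then $V\times_{\Yb}\CD$ is irreducible. Call a dominant map $V\to S$ \emph{good} if $V\times_{\Yb}\CD\to S\times G$ is an RC fibration. This means that a general translate of $D$ cuts a general fiber in an irreducible rationally connected variety. From (R1) and (R2) we get two rules.
\begin{itemize}
\item[(G1)] Goodness is preserved by dominant base change, and by composition with an RC fibration $S\to S'$.
\item[(G2)] Let $V\to V'$ be dominant, over $S$ and over $\Yb$. If $V\to S$ is good, so is $V'\to S$. The converse holds if $V\to V'$ is an RC fibration.
\end{itemize}
We map $M_d(Y)$ to $\Yb$ by $f\mapsto\bar f(1)$, and call $(Y,d)$ \emph{good} if $M_d(Y)\to Z_d(Y)$ is good.

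\begin{lem}\label{lem:good}
Let $d_i>0$. If $(Y,d)$ is good, then \eqref{eq:dagger} holds. If \eqref{eq:dagger} holds, so does the divisor axiom.
\end{lem}

\begin{proof}
The irreducible variety $Z_u=Z_d(Y)\cap(Y_u\times Y)$ meets the dense orbit of $Z_d(Y)$. By equivariance, $\ev_0^{-1}(Y_u)\to Z_u$ is good. The map $Z_u\to\Gamma_d(Y_u)$ is an RC fibration by (F1) and (R2). So $\ev_0^{-1}(Y_u)\to\Gamma_d(Y_u)$ is good. A general $g$ lies in $BB^-$, and $B$ stabilizes $Y_u$ while $B^-$ stabilizes $D$. We may thus take $g=1$, which gives \eqref{eq:dagger}.

Since $d_i>0$, every curve meets $Y^{s_i}$, so $\Mb_d(Y_u,Y^{s_i})$ has image $\Gamma_d(Y_u)$. Given \eqref{eq:dagger}, facts (F1)--(F3) show that $\ev_0^*\CO_u\cdot\ev_1^*\CO^{s_i}$ and $\ev_0^*\CO_u$ both push forward to $[\CO_{\Gamma_d(Y_u)}]$. This is \eqref{eq:axiom}.
\end{proof}

\begin{lem}\label{lem:descent}
If $(X,\xi(d))$ is good, then $(Y,d)$ is good.
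\end{lem}

\begin{proof}
Suppose that a projection $M_\zeta(X)\to M_{d'}(Y')$ is an RC fibration, where $Y'$ lies between $X$ and $\Yb$. Then so is $Z_\zeta(X)\to Z_{d'}(Y')$, by (F1), (R1) and (R2). By (G1) and (G2), goodness passes from $(X,\zeta)$ to $(Y',d')$. By (F4), it thus suffices to show that $(X,\hat d)$ is good.

Let $j\in J$, let $\zeta\in Q^{\vee,+}$ have image $\bar\zeta$ in $H_2(X(j))$, and put $n=\pair{\alpha_j}{\zeta}$. The lifts of degree $\zeta$ of a map to $X(j)$ are the sections in a complete linear system on a ruled surface, with self-intersection $n$. Consider the maps
\begin{align}
M_\zeta(X)&\to M_{\bar\zeta}(X(j)) &&(n\ge-1),\label{eq:step1}\\
M_\zeta(X)&\to X\times_{X(j)}M_{\bar\zeta}(X(j))\times_{X(j)}X &&(n\ge1),\label{eq:step2}
\end{align}
where the second also records $f(0)$ and $f(\infty)$. They are smooth, since $H^1(\CO(n))$ and $H^1(\CO(n-2))$ vanish in the respective ranges. Their nonempty fibers are open in projective spaces. So they are RC fibrations.

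Let $n\ge1$, and suppose that $(X,\zeta-\alpha_j^\vee)$ is good. By \eqref{eq:step1} for $\zeta-\alpha_j^\vee$, the pair $(X(j),\bar\zeta)$ is good. By base change and \eqref{eq:step2}, so is $(X,\zeta)$. Now apply Lemma~\ref{lem:reduce}.
\end{proof}

\begin{lem}\label{lem:cover}
Let $\xi=\hat d$. Suppose that to general $f\in M_\xi(X)$ is attached, algebraically in $f$, an irreducible family $\CZ_f$ of elements of $M_d(Y)$. Assume that it contains the projection of $f$, and that all its members have the same values at $0$ and $\infty$. If $\{h\in\CZ_f\mid\bar h(1)\in gD\}$ is irreducible and rationally connected for general $g$, then $(Y,d)$ is good.
\end{lem}

\begin{proof}
The total space $\CZ\to M_\xi(X)$ is good, and $M_\xi(X)\to Z_d(Y)$ is an RC fibration. So $\CZ\to Z_d(Y)$ is good. It factors through the dominant map $\CZ\to M_d(Y)$, and (G2) applies.
\end{proof}

\subsection{Ruled surfaces.}
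Let $\gamma$ be a long positive root. Call $\beta\in\Delta^+$ a \emph{summand} of $\gamma$ if $\gamma-\beta\in\Delta^+$. For $\zeta\in Q^{\vee,+}$, call $\gamma$ \emph{$\zeta$-taut} if $\pair{\gamma}{\zeta}=2$ and $\pair{\beta}{\zeta}=1$ for all its summands $\beta$.

\begin{lem}\label{lem:surface}
Let $\gamma$ be $\zeta$-taut and $f\in M_\zeta(X)$. There are a $\BP^1$-bundle $\Sigma\to\BP^1$, a section $\sigma$ with normal bundle $f^*L_\gamma$, and a morphism $\phi:\Sigma\to X$, such that $\phi|_\sigma=f$ and the fibers of $\Sigma$ map to curves of class $\gamma^\vee$. The construction works in families.
\end{lem}

\begin{proof}
We use induction on the height of $\gamma$. If $\gamma=\alpha_j$, let $\Sigma$ be the pullback of $X\to X(j)$.

Otherwise fix $j$ with $\pair{\alpha_j}{\gamma^\vee}=1$. Then $\alpha_j$ is a summand of $\gamma$, so $\pair{\alpha_j}{\zeta}=1$. The pullback of $X\to X(j)$ along $f$ is therefore the Hirzebruch surface $\mathbb{F}_1$. Its negative section is a map $f'$ of degree $s_j\zeta$, disjoint from $f$. The root $\alpha_j$ is not a summand of $s_j\gamma$, so $s_j$ sends summands of $s_j\gamma$ to summands of $\gamma$. Hence $s_j\gamma$ is $s_j\zeta$-taut, and induction gives $(\Sigma,\sigma,\phi')$ for $f'$.

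Pull back $X\to X(j)$ along $\phi'$, and remove the section $\phi'$. What remains is a torsor under $\mathcal{A}=\phi'^*L_{-\alpha_j}$, and $f$ is a section of this torsor over $\sigma$. The bundle $\mathcal{A}$ has degree $1$ on $\sigma$ and on the fibers, while $\sigma^2=2$. So $\mathcal{A}(-\sigma)$ is the pullback of $\CO_{\BP^1}(-1)$ and has no cohomology. Thus $f$ extends uniquely to a section $\phi$ over $\Sigma$.

As $\phi$ and $\phi'$ are everywhere in relative position $s_j$, we have $\phi^*L_\lambda\cong\phi'^*L_{s_j\lambda}$. This gives the normal bundle and the class of the fibers. Every step commutes with base change.
\end{proof}

The members of $|\sigma|$ through $\sigma(0)$ and $\sigma(\infty)$ form a pencil. Its irreducible members give elements of $M_\zeta(X)$ with the same values as $f$ at $0$ and $\infty$. No member contains the fiber $\Sigma_1$ over $1$, since the residual curve would meet $\sigma$ at least twice. So intersection with $\Sigma_1$ identifies the pencil with $\Sigma_1$. We call it the \emph{$\gamma$-pencil} of $f$.

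\subsection{Proof of Theorem~\ref{thm:range}\,(1) and Corollary~\ref{cor:question}.}\label{subsec:noncrit}
Let $\xi$ be reduced and not critical. By Lemmas~\ref{lem:good} and \ref{lem:descent}, it suffices to find families $\CZ_f$ as in Lemma~\ref{lem:cover} for $Y=X$.

\medskip\noindent{\bf Case 1: $\pair{\alpha_i}{\xi}\ge2$.}
Pull back $X\to X(i)$ along $f$, and let $\CZ_f$ consist of the sections that are linearly equivalent to $f$ and agree with it at $0$ and $\infty$. This is open in a projective space. Evaluation at $1$ is a nonconstant linear projection to a line of $\Yb$. A general $gD$ meets that line in one point, whose preimage is linear.

\medskip\noindent{\bf Case 2: $\pair{\alpha_i}{\xi}=1$, and $\xi$ is not $2\alpha_1^\vee+3\alpha_2^\vee$ in type $G_2$.}
Here $\alpha_i$ is short, and we claim that $\gamma_1$ is $\xi$-taut. In type $G_2$, the inequalities for $\xi$ leave only $\xi=\gamma_1^\vee$, and the claim is clear. In the other types, $\gamma_1$ is the highest root of a subdiagram of type $C$ with first node $i$. Its $\alpha_i$-coefficient is $2$, and that of each summand is $1$. Since $\pair{\gamma_1}{\xi}\ge2$, the other simple roots of the subdiagram vanish on $\xi$, and the claim follows.

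Let $\CZ_f$ be the set of irreducible members of the $\gamma_1$-pencil. As $\pair{\vpi_i}{\gamma_1^\vee}=1$, evaluation at $1$ maps the pencil isomorphically to a line of $\Yb$. So $gD$ cuts out one point.

\medskip\noindent{\bf Case 3: type $G_2$, $i=1$ and $\xi=2\alpha_1^\vee+3\alpha_2^\vee$.}
Let $\mathfrak{z}_f$ be the one-dimensional center of the nilradical of the Borel subalgebra $f(\infty)$. For $n\in\mathfrak{z}_f$ put $f_n(t)=\exp(tn)f(t)$, so that $f_n(0)=f(0)$. We claim that $f_n$ has degree $\xi$ and $f_n(\infty)=f(\infty)$ for all $n$ in a Zariski neighborhood of $0$.

Assume $f(\infty)=eB$. Near $\infty$ write $f=kB$, where $k$ lies in the Iwahori subgroup $\mathbf{I}\subset G(\BC[\![t^{-1}]\!])$. The elements $\exp(tn)$ form the affine root subgroup $U_{-\alpha_0}$, and $\mathbf{I}\,U_{-\alpha_0}$ is open in the minimal parahoric subgroup generated by $\mathbf{I}$ and $U_{-\alpha_0}$. So for $n$ near $0$ we have $\exp(tn)k=k'\exp(tn')$ with $k'\in\mathbf{I}$. Now $\exp(tn')$ fixes all highest weight vectors. Hence $\exp(tn)$ preserves the degree and, up to a scalar, the leading coefficient of each polynomial Pl\"ucker vector of $f$. It creates no zeros at finite $t$. The claim follows.

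Let $\CZ_f$ be the family of these $f_n$. Since $n$ has square zero on the $7$-dimensional representation, $\bar f_n(1)=\exp(n)\bar f(1)$ is either constant or runs linearly along a line. It is not constant for general $f$. Indeed, $\xi\ge\theta^\vee$ gives $s_\theta B\in\Gamma_\xi(X_e)$, and the root subgroup of $\theta$ moves the image of this point in $\Yb$. So $gD$ again cuts out one point.

\medskip
This establishes part (1). For $d_i>0$, the corollary follows from Lemma~\ref{lem:critical}. If $d_i=0$, then $\Mb_d(Y_u,Y^{s_i})$ is the full preimage of $\Gamma_d(Y_u)\cap Y^{s_i}$ in $\ev_0^{-1}(Y_u)$. A general point of this Richardson variety lies in the open $B$-orbit of $\Gamma_d(Y_u)$, so (F1) applies. \qed

\subsection{Proof of Theorems~\ref{thm:grass} and \ref{thm:range}\,(3).}
In this subsection $\hat d$ is the Peterson lift for $\Yb$, so $\xi(d)=\hat d$ on $\Yb$.

\subsubsection{Failure for $2\le d\le m$.}\label{subsubsec:root}
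Descend from $\theta$ to a simple root by simple reflections. Each step lowers the coroot by one simple coroot, so some long positive root $\gamma$ has $\pair{\vpi_i}{\gamma^\vee}=d$. Choose $\gamma$ antidominant for $W_J$. Then $\hat d=\gamma^\vee$.

A general $f\in M_d(\Yb)$ lifts to $M_{\gamma^\vee}(X)$. So $f^*T_{\Yb}$ is filtered by line bundles of degrees $\pair{\beta}{\gamma^\vee}$. These are at most $1$, except for one equal to $2$. Hence $h^0(f^*T_{\Yb}(-2))\le1$, and the fiber $F$ through $f$ has dimension at most $1$.

The fiber contains the maps $t\mapsto f(ct)$ for $c\in\BC^*$. They are distinct, since otherwise $f$ would be a multiple cover and $f^*T_{\Yb}$ would contain $\CO(4)$. So $F\cong\BP^1$, and $\ev_1^*L$ has degree $d$ on it. By \eqref{eq:fiber}, the correction term takes the value $1-d\ne0$.

Now let $Y$ be arbitrary, and let the reduced degree $\xi$ be critical and the coroot of a long root. Put $q=\xi_i$. Then $2\le q\le m$ and $\xi=\hat q$, so $M_\xi(X)\to M_q(\Yb)$ is an RC fibration. Follow the steps of Lemma~\ref{lem:reduce} backwards, using \eqref{eq:step1}, (F4), (R1) and (R2). We find that $M_d(Y)\to M_q(\Yb)$ is an RC fibration. By (F3) and the projection formula, $\sC_d$ agrees with $\sC_q$ on classes pulled back from $\Yb$. Together with Lemma~\ref{lem:good}, this proves Theorem~\ref{thm:range}\,(3).

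\subsubsection{Goodness for $d=1$ and $d>m$.}
By Section~\ref{subsec:noncrit} we may assume that $\xi=\hat d$ is critical. By Lemma~\ref{lem:critical}, $d>m$. So $\xi$ is not the coroot of a long root, and $\alpha_i$ is long.

\begin{lem}\label{lem:chain}
There are a $\xi$-taut root $\gamma$, a subdiagram $j_1,\dots,j_r$ of $J$ of type $A_r$, and an integer $c\ge1$ with the following properties. We have $\pair{\alpha_{j_s}}{\xi}=0$ for all $s$, $\pair{\gamma}{\alpha_{j_1}^\vee}=-c$, and $\pair{\gamma}{\alpha_{j_s}^\vee}=0$ for $s\ge2$. Moreover, $q=\pair{\vpi_i}{\gamma^\vee}$ satisfies $q\ge1$ and $(q-1)c\le r$.
\end{lem}

\begin{proof}
Suppose first that $G$ is simply-laced, and identify roots with coroots. Some positive root pairs to at least $2$ with $\xi$. Otherwise a simple reflection would replace $\xi$ by $\xi-\alpha_j$, which is again nonzero, effective and has no such root; this cannot continue forever. Let $\gamma$ be such a root of minimal height. It is not simple, and its summands pair to at most $1$ with $\xi$, so $\gamma$ is $\xi$-taut. No $\alpha_j$ with $j\in J$ is a summand, so $\gamma$ is antidominant for $W_J$. Its support $S_0$ contains $i$.

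The nonzero vector $\xi'=\xi-\gamma$ is orthogonal to $\gamma$ and to all its summands. If $\alpha_j$ is a summand, then $s_j\xi'=\xi'$, so $\xi'$ has the same property for $s_j\gamma$. By induction, $\xi'$ is orthogonal to $\alpha_j$ for all $j\in S_0$. Hence
\[
0<(\xi',\xi')=\sum_{j\notin S_0}\xi_j\,(\alpha_j,\xi'),
\]
and some $j_1\notin S_0$ has $(\alpha_{j_1},\xi')\ge1$. This forces $(\alpha_{j_1},\gamma)=-1$ and $(\alpha_{j_1},\xi)=0$.

Let $j_1,\dots,j_r,j_{r+1}=i$ be the path from $j_1$ to $i$. All its nodes after the first lie in $S_0$. Since $(\gamma,\alpha_{j_1}+\dots+\alpha_{j_r})\ge-1$ and no term is positive, we get $(\xi,\alpha_{j_s})=(\gamma,\alpha_{j_s})=0$ for $2\le s\le r$. So the coefficients $c_s$ of $\alpha_{j_s}$ in $\gamma$ satisfy $c_1=0$, $c_2=1$ and $c_{s+1}\le2c_s-c_{s-1}$. Thus $q=c_{r+1}\le r$, and we take $c=1$.

We turn to the other types. In type $C_n$ we have $m=1$. In type $G_2$, and for $i=1$ in type $F_4$, we have $\vpi_i^\vee=\theta^\vee$, and this is the only critical degree. Two cases remain, both with $q=r=2$.
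\begin{itemize}
\item In type $B_n$, the degree $\xi$ is as in Example~\ref{ex:BD} with $k\ge2$. Take $\gamma=\eps_{i-1}+\eps_i$, $(j_1,j_2)=(i-2,i-1)$ and $c=1$.
\item For $i=2$ in type $F_4$, the critical degrees are $(1,2,1,0)$, $(1,3,2,1)$ and $\vpi_2^\vee=(3,6,4,2)$. So $\xi=\vpi_2^\vee$. Take $\gamma=\alpha_1+2\alpha_2+2\alpha_3$, $(j_1,j_2)=(4,3)$ and $c=2$. \qedhere
\end{itemize}
\end{proof}

Let $P'$ be the parabolic subgroup with simple roots $\alpha_{j_1},\dots,\alpha_{j_r}$, and let $f\in M_\xi(X)$. Since $\xi$ vanishes on these roots, the pullback of $X\to G/P'$ along $f$ is trivial. So $f$ lies in a family of maps with the same projection $\bar f$, parametrized by their values at $1$. These values fill a fiber $\Phi$ of $X\to G/P'$.

The $\gamma$-pencils of these maps form a $\BP^1$-bundle $\Sigma_\Phi\to\Phi$. It has a section $\sigma$ with normal bundle $L_\gamma|_\Phi$. Evaluation at $1$ is a morphism $\psi:\Sigma_\Phi\to\Yb$ that contracts $\sigma$ and has degree $q$ on the fibers. Let $\CZ_f\subset\Sigma_\Phi$ be the open set of irreducible members, viewed as maps to $\Yb$. By Lemma~\ref{lem:cover}, it remains to show that $\psi^{-1}(gD)$ is irreducible and rationally connected.

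The bundle $L_{-\gamma}|_\Phi$ is the pullback of $\CO(c)$ under a projection $\Phi\to\BP^r$, and it has no $H^1$. So $\Sigma_\Phi$ is the pullback of $\Sigma'\to\BP^r$, the total space of $\CO(c)$ completed by a section at infinity. The bundle $\psi^*L$ comes from a nef and big bundle on $\Sigma'$. Hence $\psi$ factors through $\Sigma'$.

Let $V\subset\Sigma'$ be the preimage of a general $gD$. It is connected, and it has rational Gorenstein singularities by (F2). It misses the section at infinity, so it is finite of degree $q$ over $\BP^r$. By adjunction, $\omega_V$ is the pullback of $\CO((q-1)c-r-1)$. By Lemma~\ref{lem:chain}, $V$ is a Fano variety with canonical singularities, hence rationally connected \cite{Zh}. So is the flag bundle $\psi^{-1}(gD)$ over $V$.

With Lemma~\ref{lem:good} and Section~\ref{subsubsec:root}, this proves Theorem~\ref{thm:grass}. \qed

\subsection{Proof of Theorem~\ref{thm:range}\,(2).}
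By part (3) and Lemma~\ref{lem:critical}, we may assume that $\alpha_i$ is long. Let $\Mb=\Mb_{0,3}(X,\xi)$, and let $F\subset\Mb$ be as in \eqref{eq:fiber}. We show that $\chi(F,\ev_1^*L^{-1})\ne0$.

Put $|\zeta|=\pair{\rho}{\zeta}$ and $\sq(\zeta)=(\zeta,\zeta)/2$, and let $\xi^*$ be the weight $(\xi,\cdot)$. Since $\pair{\xi^*}{\alpha_j^\vee}=\sq(\alpha_j^\vee)\pair{\alpha_j}{\xi}$ and $\xi$ is critical, $\vpi_i-\xi^*$ is dominant.

\subsubsection{The canonical class.}
For $a\in\{0,1,\infty,\emptyset\}$ and $0<\zeta\le\xi$, let $\partial_{a,\zeta}$ be the following boundary divisor. Its general point has a main component and a bubble of degree $\zeta$ carrying the marked point $a$, or no marked point if $a=\emptyset$.

Let $U\subset\Mb$ be the smooth open set of maps with at most two components and no automorphisms. A general bubble is unramified at its node, so the complement of $U$ has codimension at least $2$. The universal curve $\pi:\mathcal{U}\to U$ is the blow-up of $U\times\BP^1$ along the attaching points of the bubbles. Let $E_{a,\zeta}$ be the exceptional divisors, $h$ the class of $\CO_{\BP^1}(1)$, and $\mathbf{f}$ the universal map. There are classes $N_\lambda$ on $U$ with
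\begin{equation}\label{eq:univ}
\mathbf{f}^*L_\lambda=\pi^*N_\lambda+\pair{\lambda}{\xi}h-\sum_{a,\zeta}\pair{\lambda}{\zeta}E_{a,\zeta}.
\end{equation}
Restricting to the marked points gives
\begin{equation}\label{eq:N}
N_\lambda=\ev_a^*L_\lambda+\sum_\zeta\pair{\lambda}{\zeta}\partial_{a,\zeta}\qquad(a=0,1,\infty).
\end{equation}
For dominant $\lambda$, the class $N_\lambda$ is the pullback of $\CO(1)$ under Givental's morphism from $\Mb$ to the projective space of polynomial vectors in the module of highest weight $\lambda$ \cite{Giv,BF}. This morphism depends only on the map on the main component and on the positions and degrees of the bubbles.

\begin{lem}\label{lem:K}
On $F$ we have linear equivalences
\begin{align}
N_{\xi^*}&\sim\sum_{a,\zeta}\sq(\zeta)\,\partial_{a,\zeta},\label{eq:tau}\\
K_F&\sim\sum_\zeta\bigl((|\zeta|-2)\,\partial_{\emptyset,\zeta}+(|\zeta|-1)\,\partial_{1,\zeta}-\partial_{0,\zeta}-\partial_{\infty,\zeta}\bigr).\label{eq:K}
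\end{align}
\end{lem}

\begin{proof}
We work on $U$. From \eqref{eq:univ} and $\pi_*E_{a,\zeta}^2=-\partial_{a,\zeta}$ we get
\[
\pi_*(\mathbf{f}^*L_\lambda\cdot\mathbf{f}^*L_\mu)=\pair{\mu}{\xi}N_\lambda+\pair{\lambda}{\xi}N_\mu-\sum_{a,\zeta}\pair{\lambda}{\zeta}\pair{\mu}{\zeta}\partial_{a,\zeta}.
\]
The form $\sq$ is a $W$-invariant quadratic polynomial in the fundamental weights with integer coefficients. So its class in the torsion-free group $CH^2(X)$ is zero. Applying $\pi_*\mathbf{f}^*$ to this class gives \eqref{eq:tau} on $U$.

For a line bundle $\mathcal{A}=\pi^*N+nh-\sum k_{a,\zeta}E_{a,\zeta}$, removing the exceptional divisors one at a time gives
\[
c_1(R\pi_*\mathcal{A})=(n+1)N-\sum\tfrac12k_{a,\zeta}(k_{a,\zeta}+1)\,\partial_{a,\zeta}.
\]
Sum this over $\mathcal{A}=\mathbf{f}^*L_\alpha$ for $\alpha\in\Delta^+$. The form $\frac12\sum_{\alpha\in\Delta^+}\pair{\alpha}{\zeta}^2$ is an integer multiple of $\sq(\zeta)$. So the terms quadratic in $\alpha$ cancel by \eqref{eq:tau}, and
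\[
c_1(R\pi_*\mathbf{f}^*T_X)=N_{2\rho}-\sum_{a,\zeta}|\zeta|\,\partial_{a,\zeta}.
\]
The relative dualizing sheaf twisted by the three marked points is $\omega_{\log}=h+\sum_\zeta E_{\emptyset,\zeta}$. Hence $c_1(R\pi_*\omega_{\log}^{-1})=-\sum_\zeta\partial_{\emptyset,\zeta}$.

By deformation theory, the logarithmic tangent bundle of $U$ has class $R\pi_*\mathbf{f}^*T_X-R\pi_*\omega_{\log}^{-1}$. Therefore
\[
K_U=-N_{2\rho}+\sum_{a,\zeta}(|\zeta|-1)\,\partial_{a,\zeta}-\sum_\zeta\partial_{\emptyset,\zeta}.
\]
Write $N_{2\rho}=N_\rho+N_\rho$, and expand the two terms by \eqref{eq:N} with $a=0$ and $a=\infty$. Restricting to the general fiber $F$ of $(\ev_0,\ev_\infty)$ gives \eqref{eq:K}.
\end{proof}

\subsubsection{Non-vanishing.}
Put $N=N_{\vpi_i}|_F$.

\begin{lem}\label{lem:compare}
We have $\chi(F,\ev_1^*L^{-1})=\chi(F,N^{-1})$.
\end{lem}

\begin{proof}
Let $p:F\to F'$ be the birational morphism onto the normalization of the image of $F$ under the Givental morphisms of all fundamental weights. Every $N_\lambda$ is pulled back from $F'$. The divisors $\partial_{1,\zeta}$ are $p$-exceptional, because the marked point can move on the bubble. So are the $\partial_{\emptyset,\zeta}$ with $|\zeta|\ge2$, because such bubbles through a given point form a family of dimension $2|\zeta|-2$.

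Let $E=\sum_\zeta\zeta_i\,\partial_{1,\zeta}$, so that $\ev_1^*L=N(-E)$. We claim that $p_*\omega_F(-E)=p_*\omega_F$. For a large integer $n$, let $\Theta$ be the right-hand side of \eqref{eq:K} plus $1/n$ times that of \eqref{eq:tau}. Every component of $\Theta$ that is not $p$-exceptional has a negative coefficient.

Let $s$ be a nonzero section of $\omega_F$ over the preimage of a small open subset of $F'$. By Lemma~\ref{lem:K}, $n(\operatorname{div}s-\Theta)$ is the divisor of a rational function there. This function has no poles in codimension one on the normal variety $F'$, so it is regular. Thus $\operatorname{div}s\ge\Theta$. The order of $s$ along $\partial_{1,\zeta}$ therefore exceeds $|\zeta|-1$, so it is at least $|\zeta|\ge\zeta_i$. This proves the claim.

The variety $F$ has rational singularities, and $\ev_1^*L$ and $N$ are nef. By relative Kawamata-Viehweg vanishing, $\omega_F\otimes\ev_1^*L$ and $\omega_F\otimes N$ have no higher direct images under $p$. By the claim their direct images agree, so they have the same cohomology. Serre duality finishes the proof.
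\end{proof}

The bundle $N$ is globally generated, and on $F\cap M_\xi(X)$ its Givental morphism is $f\mapsto\bar f$. The kernel of the differential at $f$ is $H^0(f^*T_{X/\Yb}(-2))$. This space is zero, since $\xi$ is reduced and so $f^*T_{X/\Yb}$ is filtered by line bundles of degree at most $0$. Hence $N$ is big. By Kawamata-Viehweg vanishing and Serre duality,
\[
\chi(F,N^{-1})=(-1)^{\dim F}h^0(F,\omega_F\otimes N).
\]
Adding \eqref{eq:tau} and \eqref{eq:K} shows that $K_F+N_{\xi^*}$ is effective, because $\sq(\zeta)\ge1$ and $|\zeta|\ge1$. Moreover $N_{\vpi_i-\xi^*}$ is globally generated, because $\vpi_i-\xi^*$ is dominant. So $h^0(F,\omega_F\otimes N)>0$.

By Lemma~\ref{lem:compare} and \eqref{eq:fiber}, the divisor axiom fails for $(X,\xi)$. By Lemma~\ref{lem:good}, so does \eqref{eq:dagger}. \qed

\end{document}
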